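\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[top=2.5cm,bottom=3cm,left=3.2cm,right=3.2cm]{geometry}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}\newcommand{\HH}{\mathbb H}
\newcommand{\sO}{\mathcal O}\newcommand{\sF}{\mathcal F}\newcommand{\sG}{\mathcal G}
\newcommand{\sI}{\mathcal I}\newcommand{\sM}{\mathcal M}\newcommand{\sN}{\mathcal N}
\newcommand{\sC}{\mathcal C}\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\Bs}{Bs}\DeclareMathOperator{\Bl}{Bl}\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Hom}{Hom}
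\DeclareMathOperator{\Gr}{Gr}

\title{Fano fourfolds with a surface in the anticanonical base locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fano manifold, anticanonical system, base locus, compactified Jacobian}

\begin{document}

\begin{abstract}
We classify the smooth Fano fourfolds with $h^0(-K_X)\geq 3$ whose anticanonical base locus has dimension two. Nothing is assumed about the singularities, the components or the scheme structure of the base locus. There are exactly 24 deformation types: the 22 found by H\"oring and Secci, the products of two del Pezzo surfaces of degree one, and a family obtained by contracting the theta divisor in the compactified Jacobian of a net of genus two curves.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main result}
The anticanonical system of a smooth Fano fourfold $X$ has no fixed component and satisfies $h^0(X,-K_X)\geq 2$ (see \cite{Kaw00,HV11} and \cite[Sect.2]{HS23}). Thus its base locus has dimension at most two. If $h^0(X,-K_X)=2$, the base locus is a complete intersection and equality holds automatically. As soon as $h^0(X,-K_X)\geq 3$, a surface in the base locus is an excess phenomenon, and one expects a short list of examples. H\"oring and Secci found such a list under two additional hypotheses.

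\begin{theorem}\cite[Thm.1.2, Cor.1.3]{HS25}\label{thm:HS}
The smooth Fano fourfolds with $h^0(X,-K_X)\geq 4$ whose anticanonical base scheme is a smooth irreducible surface $B$ form exactly $22$ deformation families. For all of them $\Bl_BX$ is a Weierstra\ss\ fibration over $\PP(\sN^*_{B/X})$.
\end{theorem}

Each hypothesis excludes a known example. The product of two del Pezzo surfaces of degree one has a reducible base locus \cite[Ex.2.12]{HV11}. Recently Secci \cite[Thm.1.3]{Sec26} found a Fano fourfold $Z_8$ with $h^0(-K_{Z_8})=3$ whose base locus contains a del Pezzo surface of degree one. It is the blow-up of a cubic fourfold along eight planes tangent to a Veronese surface. He also shows that if the base scheme is smooth and irreducible, then its blow-up has an abelian fibration over $\PP^2$.

In this paper we treat arbitrary two-dimensional base loci in the whole range $h^0(X,-K_X)\geq 3$. The statement involves the following construction. Let $B$ be a smooth del Pezzo surface of degree one, and let $\Lambda\subset|-2K_B|\simeq\PP^3$ be a basepoint-free net. Its members have arithmetic genus two. Let $\sM_\Lambda\to\Lambda$ be the compactified Jacobian of degree one, that is, the moduli space of semistable sheaves with $\chi=0$ supported on these curves. We call $\Lambda$ \emph{admissible} if $\sM_\Lambda$ is smooth. In that case the theta divisor of $\sM_\Lambda$ can be blown down to $B$, and we denote the resulting fourfold by $X(B,\Lambda)$ (Proposition \ref{prop:example}).

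\begin{theorem}\label{thm:main}
Let $X$ be a smooth Fano fourfold such that $h^0(X,-K_X)\geq 3$ and $\dim\Bs(|-K_X|)=2$. Then exactly one of the following holds:
\begin{enumerate}[(i)]
\item the base scheme is a smooth irreducible surface and $h^0(X,-K_X)\geq 4$, so $X$ belongs to one of the families of Theorem \ref{thm:HS};
\item $X$ is a product of two del Pezzo surfaces of degree one;
\item the base scheme is a smooth del Pezzo surface $B$ of degree one, and $X\simeq X(B,\Lambda)$ for an admissible net $\Lambda$.
\end{enumerate}
Conversely, on every smooth del Pezzo surface $B$ of degree one a general net is admissible. For every admissible net, $X(B,\Lambda)$ is a smooth Fano fourfold with $h^0(-K)=K^4=3$ and base scheme $B$.
\end{theorem}

\begin{corollary}\label{cor:count}
The smooth Fano fourfolds with $h^0(X,-K_X)\geq 3$ and $\dim\Bs(|-K_X|)=2$ fall into exactly $24$ deformation types. Their base scheme is reduced and of pure dimension two. It is smooth and irreducible except in case (ii).
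\end{corollary}

In particular $Z_8$ is of type (iii), so the condition under which Secci obtains his fibration is always satisfied. The next statement was proved in \cite[Thm.1.3]{HS23} when the base locus is an irreducible normal surface, and was expected there to hold in general.

\begin{corollary}\label{cor:singular}
Let $X$ be a smooth Fano fourfold with $h^0(X,-K_X)\geq 3$. If $\Bs(|-K_X|)$ contains a surface, a general anticanonical divisor is not $\Q$-factorial.
\end{corollary}

\subsection{General strategy and structure of the proof}
Since the base scheme may be singular, we work on a log resolution $W$ of the base ideal. Kawamata's nonvanishing theorem shows that the log canonical places of the square of this ideal dominate the anticanonical image (Section \ref{sec:notation}).

The main new ingredient is the mixed Hodge structure of the intersection $S$ of two general anticanonical divisors (Section \ref{sec:hodge}). The surface $S$ is obtained by gluing a mobile surface $F$ to the base locus along some curves. We show that the product of the Jacobians of these curves splits, as a principally polarised abelian variety, into $\Alb(F)$ and a constant part. As Jacobians are indecomposable, only two possibilities remain (Section \ref{sec:structure}): $W$ is fibred in elliptic curves or in abelian surfaces, and an exceptional divisor induces a principal polarisation on the fibres.

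In both cases the fibrewise involution $-1$ turns out to be an automorphism of $X$, and this forces the two-dimensional components of the base locus to be smooth. After constructing $X(B,\Lambda)$ in Section \ref{sec:examples}, we show in Section \ref{sec:classification} that the elliptic case leads to (i) and (ii), and the abelian case to (iii). Theorem \ref{thm:HS} is only used to enumerate the families in (i).

We do not settle the case $h^0(X,-K_X)=2$. It is an open question whether a smooth Fano fourfold with this property exists at all \cite[Problem 1.6]{HS23}.

\section{Notation and basic results}\label{sec:notation}

We work over $\C$ and use the terminology of \cite{KM98}. Linear equivalence is denoted by $\simeq$. Except in Section \ref{sec:examples}, $X$ is a fourfold satisfying the assumptions of Theorem \ref{thm:main}. We set $L:=-K_X$ and $h:=h^0(X,L)\geq3$. We denote by $\fb$ the base ideal of $|L|$ and by $Z$ the reduced base locus. A prime divisor over $X$ is identified with its valuation $v$, and $a(v)$ is its log discrepancy.

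\subsection{Log canonical places of the base ideal}

The first assertion below is essentially due to Kawamata \cite[Prop.4.2]{Kaw00}. The second is obtained by the same method.

\begin{lemma}\label{lem:lc}
Every prime divisor $v$ over $X$ satisfies $a(v)\geq 2v(\fb)$. If equality holds, then $v(D)\leq v(\fb)$ for every effective $\Q$-divisor $D\sim_\Q L$.
\end{lemma}

\begin{proof}
Let $(X,D')$ be an lc pair with $D'\sim_\Q cL$ and $c<2$. We claim that none of its lc centres lies in $Z$. Otherwise there is a minimal one $V\subset Z$, and after perturbing $D'$ it is the only one. As $L-(K_X+D')$ is ample, Nadel vanishing shows that $H^0(X,L)\to H^0(V,L)$ is surjective. By subadjunction \cite{Kaw98} there is a klt pair $(V,D_V)$ such that $L|_V-(K_V+D_V)$ is ample. Since $\dim V\leq 2$, this implies $H^0(V,L)\neq0$ \cite[Thm.3.1]{Kaw00}, contradicting $V\subset Z$.

Fix a log resolution of $\fb$ and $D$ on which $v$ appears, and let $Y$ be the average of three general members of $|L|$. If $a(v)<2v(\fb)$, the lc threshold of $Y$ is less than two and is computed by a divisor with centre in $Z$. This contradicts the claim.

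Now assume $a(v)=2v(\fb)$ and $v(D)>v(\fb)$. For small $\varepsilon>0$ the pair $(X,(2-\varepsilon)Y+tD)$ is klt for $t=0$ and not lc for $t=\varepsilon$. Hence it is lc and not klt for some $0<t<\varepsilon$. Since $\varepsilon$ is small, every divisor $w$ on the resolution with log discrepancy zero for this pair satisfies $a(w)=2w(\fb)$. Its centre lies in $Z$, again contradicting the claim.
\end{proof}

\begin{setup}\label{setup}
Let $B$ be a two-dimensional component of $Z$. At the generic point of $B$ the ideal $\fb$ is the maximal ideal. Indeed, otherwise $\fb\subset(x,y^2)$ for some local parameters, and the monomial valuation with weights $(2,1)$ violates Lemma \ref{lem:lc}. We call the divisor obtained by blowing up the generic point of such a component $B$ a \emph{basic divisor}. By Lemma \ref{lem:lc} we have
$$\delta(v):=a(v)-1-v(\fb)\geq 0,$$
with equality if and only if $v$ is a divisor on $X$ or a basic divisor.

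Let $X^0\subset X$ be the open set where the base scheme is empty or a smooth surface. Let $\rho\colon W\to X$ be a log resolution of $\fb$ that is the blow-up of $\fb$ over $X^0$. Write $\fb\sO_W=\sO_W(-\sum r_jE_j)$ with $r_j\geq1$. The divisor $N:=\rho^*L-\sum r_jE_j$ defines a surjective morphism
$$\psi\colon W\to\Sigma\subset\PP^{h-1}.$$
Let $\Delta$ be the sum of the $E_j$ with $a(E_j)=2r_j$; it contains the basic divisors. We have
\begin{gather}
K_W+N\simeq R:=\sum\delta(E_j)E_j,\label{eq:R}\\
K_W+\Delta+2N\simeq\rho^*L+P,\qquad P:=\sum_{E_j\not\subset\Delta}(a(E_j)-2r_j-1)E_j.\label{eq:P}
\end{gather}
Both $R$ and $P$ are effective, and the components of $R$ are exactly the non-basic $E_j$. A non-zero section $s\in H^0(X,L)$ defines a member $N_s\in|N|$ and a rational $4$-form $\Omega_s:=1/s$, whose divisor on $W$ is $R-N_s$.

For $b\in Z\cap X^0$ the curve $l_b:=\rho^{-1}(b)$ satisfies $N\cdot l_b=1$, so $\psi$ maps it isomorphically onto a line.
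\end{setup}

\begin{lemma}\label{lem:strata}
In Setup \ref{setup} the following holds:
\begin{enumerate}[(i)]
\item Every stratum of $\Delta$ maps onto $\Sigma$, and $\dim\Sigma\in\{2,3\}$.
\item If $\dim\Sigma=3$ and $E$ is basic, no other $E_j$ maps onto $\Sigma$.
\item There is no smooth irreducible projective surface $Q\subset W$, not contained in the support of $P$, with $K_Q\simeq(K_W+\Delta)|_Q$ and $N^2\cdot Q=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The order of vanishing $v$ along a stratum satisfies $a(v)=2v(\fb)$. If the stratum does not dominate $\Sigma$, choose a form of degree $m$ vanishing on its image but not on $\Sigma$. It defines $D\in|mL|$ with $v(D)>m\,v(\fb)$, contradicting Lemma \ref{lem:lc}. In particular $\dim\Sigma\leq3$. Since $\Sigma$ is irreducible, contains a line and spans $\PP^{h-1}$, it has dimension at least two.

(ii) Otherwise $N+E_j$ is big, and hence so is $\rho^*L-E$. This yields an effective $D\sim_\Q L$ of order greater than one along $E$, contradicting Lemma \ref{lem:lc}.

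(iii) A general $\lambda\in|N|_Q|$ is a smooth rational curve with $\lambda^2=1$. By \eqref{eq:P} we get $0\leq(\rho^*L+P)\cdot\lambda=(K_Q+2\lambda)\cdot\lambda=-1$.
\end{proof}

\subsection{Birational maps}

\begin{lemma}\label{lem:involution}
Let $W\dashrightarrow T$ be a dominant map whose general fibre is complete, contracted by $\psi$, and birational to an abelian variety of dimension $d$. Let $\iota$ be a birational involution of $W$ over $T$ that acts by $-1$ on the holomorphic one-forms of a general fibre and preserves each basic divisor. Then $\iota^*\Omega_s=(-1)^d\Omega_s$ for all $s$, and $\iota$ induces an automorphism of $X$.
\end{lemma}

\begin{proof}
A general fibre is disjoint from $N_s$. So $\Omega_s$, divided by a top form on $T$, restricts to a holomorphic $d$-form on it. This gives the first assertion. Now $\delta(v)$ is the maximal order of the forms $\Omega_s$ along $v$, so $\iota$ preserves $\delta$. It therefore permutes the prime divisors on $X$. An isomorphism in codimension one preserves the anticanonical ring, so $\iota$ is biregular.
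\end{proof}

\begin{lemma}\label{lem:compare}
Let $M$ be a normal projective fourfold with a morphism $p\colon M\to\Sigma$ such that $-K_M\simeq p^*\sO_\Sigma(1)$. Assume that $M$ is birational to $W$ over $\Sigma$. Let $M^0\subset M$ be the complement of the basic divisors appearing on $M$. Then $f\colon M^0\dashrightarrow X$ is an open immersion. In particular $M^0$ is smooth.
\end{lemma}

\begin{proof}
The divisor of $\Omega_s$ on $M$ is $\sum\delta(v)v-p^*\{s=0\}$, where $v$ runs over the prime divisors on $M$. Thus the effective divisor $\sum\delta(v)v$ is linearly trivial, hence zero. It follows that $f$ contracts no divisor, so sections of $mL$ pull back to sections of $-mK_{M^0}$. It also follows that the sections $f^*s$ have no common zero. Taking $mL$ very ample, we see that $f$ is a morphism. It is birational, contracts no divisor and has smooth target, so it is an open immersion.
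\end{proof}

\section{The intersection of two anticanonical divisors}\label{sec:hodge}

Let $s_1,s_2\in H^0(X,L)$ be general, and set
$$S:=\{s_1=s_2=0\}\subset X,\qquad F:=N_{s_1}\cap N_{s_2}\subset W,\qquad C^+:=F\cap\textstyle\bigcup_jE_j.$$
By Bertini's theorem $F$ is a smooth, possibly disconnected, surface and $C^+$ is a simple normal crossing curve. The complete intersection $S=Z\cup\rho(F)$ is generically reduced by Setup \ref{setup}, hence reduced. For $b\in Z\cap X^0$ the inclusion $l_b\subset F$ imposes four conditions on $(s_1,s_2)$, so it never holds. Thus $F\cap l_b$ is empty or a reduced point, and
\begin{equation}\label{eq:immersion}
\rho|_F \text{ is a closed immersion over } X^0.
\end{equation}

By \emph{monodromy} we mean that of the family of pairs $(F,C^+)$ over a dense open subset of $|L|\times|L|$. As $|N|$ is free, the incidence variety of a subvariety $V\subset W$ is a bundle over $V$ with fibre $\PP^{h-2}\times\PP^{h-2}$. Therefore monodromy is transitive on the components of $V\cap F$ when $V$ is $W$ or a stratum of $\sum E_j$. For $V=W$ the incidence variety has $b_1=0$. By the global invariant cycle theorem and semisimplicity \cite[4.1.1, 4.2.6]{Del71} we obtain:
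\begin{equation}\label{eq:noinv}
\text{there is no non-zero monodromy invariant linear form on } H^1(F,\Q).
\end{equation}

\begin{proposition}\label{prop:MV}
We have $p_g(F)=h-2$, and the resolution of every two-dimensional component of $Z$ has $p_g=0$. Moreover the natural map
$$H^1(Z,\Z)\oplus H^1(F,\Z)\to H^1(C^+,\Z)$$
is an isomorphism.
\end{proposition}

\begin{proof}
The complement $X\setminus S$ is a union of two affine open sets, so $H_i(X,S;\Z)=H^{8-i}(X\setminus S,\Z)=0$ for $i\leq2$. Hence $H_1(S,\Z)=H_1(X,\Z)=0$. Thus $H^1(S,\Z)=0$ and $H^2(S,\Z)$ is torsion-free. Since $F\setminus C^+\simeq S\setminus Z$, there is an exact sequence of mixed Hodge structures \cite[Ch.5]{PS08}
$$0\to H^1(Z)\oplus H^1(F)\to H^1(C^+)\xrightarrow{\partial}H^2(S)\to H^2(Z)\oplus H^2(F)\to H^2(C^+).$$
Denote by $\Gr^0$ the zeroth graded piece of the Hodge filtration. As $\Gr^0H^2(C^+)=0$, we get
\begin{equation}\label{eq:gr}
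\dim\Gr^0H^2(S)=\dim\Gr^0(\operatorname{im}\partial)+\dim\Gr^0H^2(Z)+p_g(F).
\end{equation}
The surjection $H^2(S,\C)\to\Gr^0H^2(S)$ factors through $H^2(S,\sO_S)$ \cite[Sect.7.3]{PS08}. We have $\omega_S\simeq L|_S$, and $h^0(S,L)=h-2$ by the Koszul complex and Kodaira vanishing. So the left hand side of \eqref{eq:gr} is at most $h-2$.

On the other hand $K_F\simeq(N+R)|_F$. A section of $L$ vanishing on $\rho(F)$ vanishes on $S$, so it lies in $\langle s_1,s_2\rangle$. Hence $p_g(F)\geq h-2$.

Therefore $p_g(F)=h-2$ and the other two terms on the right of \eqref{eq:gr} vanish. A quotient of $H^1(C^+)$ has Hodge types among $(0,0),(0,1),(1,0)$, so $\operatorname{im}\partial$ is torsion, hence zero. Finally, the analogous sequence for a resolution $\tilde Z\to Z$ shows that $0=\Gr^0H^2(Z)\to H^2(\tilde Z,\sO_{\tilde Z})$ is surjective.
\end{proof}

\begin{theorem}\label{thm:split}
The components $\Gamma\subset C^+$ of positive genus fall into two classes, called \emph{moving} and \emph{constant}, with the following properties:
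\begin{enumerate}[(i)]
\item For each connected component $F_1$ of $F$, the natural map $\prod J(\Gamma)\to\Alb(F_1)$ is an isomorphism, where $\Gamma$ runs over the moving curves in $F_1$. The Albanese map contracts all the other components of $C^+\cap F_1$.
\item If $\Gamma$ is constant, then $H^1(Z,\Z)\to H^1(\Gamma,\Z)$ is surjective and monodromy maps $\Gamma$ to itself.
\end{enumerate}
Moreover monodromy acts trivially on the first homology of the dual graph of $C^+$.
\end{theorem}

\begin{proof}
Let $\HH:=\bigoplus_\Gamma H^1(\Gamma,\Z)$, endowed with the cup product. Let $\HH_Z$ and $\HH_F$ be the images of $H^1(Z,\Z)$ and $H^1(F,\Z)$; they are Hodge substructures. The map $H^1(C^+,\Z)\to\HH$ is surjective, and its kernel is the weight zero part, which is the first cohomology of the dual graph. Since $H^1(F)$ is pure of weight one, Proposition \ref{prop:MV} gives $\HH=\HH_Z+\HH_F$ and $H^1(F,\Z)\simeq\HH_F$. It also shows that the weight zero part comes from $Z$, which proves the last assertion.

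For $\alpha\in H^1(Z)$ the linear form $\beta\mapsto\sum_\Gamma\int_\Gamma\rho^*\alpha\cup\beta$ on $H^1(F)$ is monodromy invariant, so it vanishes by \eqref{eq:noinv}. Thus $\HH=\HH_Z\oplus\HH_F$ is an orthogonal decomposition over $\Z$. In other words, it is a decomposition of $\prod_\Gamma J(\Gamma)$ as a principally polarised abelian variety. Jacobians of smooth curves are indecomposable, and the decomposition into indecomposable factors is unique \cite[Cor.3.23]{CG72}. Hence each $H^1(\Gamma,\Z)$ lies in $\HH_F$ or in $\HH_Z$. We call $\Gamma$ moving in the first case and constant in the second. Item (i) follows. If $\Gamma$ is constant, some class in $H^1(Z)$ is non-zero on $\Gamma$ and zero on all the other components. This gives (ii).
\end{proof}

\begin{lemma}\label{lem:curve}
Let $C$ be a connected component of $\Delta\cap F$, and let $E$ be a basic divisor.
\begin{enumerate}[(i)]
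\item Every rational component of $C$ contains at least two nodes of $C$.
\item If $C$ meets $E$, then $p_a(C)\geq2$.
\item If $C$ meets $E$ and is smooth, it is a moving curve.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:P} we have $\omega_C\simeq(\rho^*L+P)|_C$, and no component of $C$ lies in $P$. So $\omega_C$ has non-negative degree on each component. The components of $E\cap F$ meet $\rho^{-1}(X^0)$, so on them the degree is positive by \eqref{eq:immersion}. This shows (i) and (ii).

For (iii) assume that $C$ is constant. Then monodromy preserves $C$, so $C=E\cap F$. If $E$ met another component of $\Delta$, the intersection would meet $F$ by Lemma \ref{lem:strata}(i), producing a node of $C$. Hence $K_E\simeq(K_W+\Delta)|_E$.

The surjection $H^1(Z)\to H^1(C)$ factors through $H^1(E)$, so $q(E)\geq g(C)\geq2$. The threefold $E$ is birational to $\rho(E)\times\PP^1$, so it has no two-forms by Proposition \ref{prop:MV}. Its Albanese map is therefore a fibration onto a curve of genus $q(E)$. The curve $C$ is not contracted, so it is a section by the Hurwitz formula. A general fibre $Q$ then satisfies $N^2\cdot Q=C\cdot Q=1$, contradicting Lemma \ref{lem:strata}(iii).
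\end{proof}

\section{A structure result}\label{sec:structure}

\begin{theorem}\label{thm:structure}
In Setup \ref{setup} one of the following holds.
\begin{itemize}
\item \emph{The elliptic case.} There are a basic divisor $E$ and a dominant map $W\dashrightarrow T$ whose general fibre is an elliptic curve $G$ contracted by $\psi$. We have $E\cdot G=1$, and $G$ is disjoint from the other $E_j$. The involution $-1$ of the fibres, with origin $E\cap G$, preserves each basic divisor.
\item \emph{The abelian case.} There is only one basic divisor $E$, and a general fibre $F_1$ of $\psi$ is a connected surface. Its Albanese map $\sigma\colon F_1\to A$ is birational and contracts $E_j\cap F_1$ for $E_j\neq E$. Moreover $E\cap F_1$ is either
\begin{enumerate}[(a)]
\item a smooth genus two curve with Jacobian $A$ that is a connected component of $\Delta\cap F_1$; or
\item the disjoint union of two elliptic curves whose product is $A$.
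\end{enumerate}
\end{itemize}
\end{theorem}

\begin{proof}
Let $E$ be a basic divisor.

\emph{Step 1. If $\dim\Sigma=3$, we are in the elliptic case.}
Let $f\colon W\to T$ be the Stein factorisation of $\psi$, and $G$ a general fibre. By Lemma \ref{lem:strata} we have $\Delta=E$, and $G$ meets no other $E_j$. So $K_W\cdot G=0$ by \eqref{eq:R} and $G$ is elliptic. By Bertini's theorem $F$ and $C:=E\cap F$ are irreducible, and $f$ maps $F$ onto a smooth curve $T_1\subset T$.

Let $T^0\subset T$ be a smooth dense open set over which $f$ is smooth. Then $\pi_1(T_1\cap T^0)\to\pi_1(T^0)$ is surjective \cite[Thm.1.1]{FL81}. Hence the image of $H^1(F,\Q)\to H^1(G,\Q)$ is $\pi_1(T^0)$-invariant, so it comes from $H^1(W,\Q)=0$. Thus $q(F)=g(T_1)$. By Lemma \ref{lem:curve} the curve $C$ is moving, so $2\leq g(C)\leq q(F)=g(T_1)$. Therefore $C\to T_1$ has degree one, that is $E\cdot G=1$.

\emph{Step 2. The fibres of $\psi$ when $\dim\Sigma=2$.}
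Let $k$ be the number of connected components of $F$. Each has an effective canonical divisor, namely the restriction of $R$. So
$$h-2=p_g(F)\geq k\geq\deg\Sigma\geq h-2.$$
Thus a connected component $F_1$ of $F$ is a general fibre of $\psi$, and $p_g(F_1)=1$. Since $F_1$ is not ruled, we have $\chi(\sO_{F_1})\geq0$, that is $q(F_1)\leq2$. By Theorem \ref{thm:split} the surface $F_1$ contains either at most one moving curve, or exactly two, both elliptic.

\emph{Step 3. Assume that $F_1$ contains at most one moving curve.}
Let $C$ be a connected component of $\Delta\cap F_1$ meeting $E$. We claim that $C$ is smooth.

Otherwise, by Lemma \ref{lem:curve}(i), the dual graph of $C$ has a cycle or $C$ has two irrational components. In the latter case one of them is constant. Cycles and constant curves are monodromy invariant, so monodromy preserves $C$. Since it is transitive on the components of $F$, we get $F=F_1$. Monodromy also preserves each irrational component of $C$, as at most one of them is not constant.

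Let $\mathsf G$ be the dual graph of $C$, with $g$ loops added at each vertex of genus $g$. It is connected, has no vertex of valency one, and $\chi(\mathsf G)=1-p_a(C)<0$. A monodromy element induces an automorphism $\gamma$ of finite order of $\mathsf G$ that is the identity on the added loops and on $H_1(\mathsf G)$. By the Lefschetz formula its fixed locus satisfies $\chi(\mathsf G^\gamma)=\chi(\mathsf G)$. After subdividing the edges, $\mathsf G^\gamma$ is a non-empty subgraph. A non-empty proper subgraph has larger Euler characteristic than $\mathsf G$: each missing vertex carries at least two missing half-edges, and by connectedness a further half-edge is missing. So $\gamma$ is the identity.

Thus every node of $C$ is fixed by monodromy. The two-dimensional stratum $Q$ of $\Delta$ through a node therefore meets $F$ only once, that is $N^2\cdot Q=1$. By Lemma \ref{lem:strata}(i) there are no smaller strata, so $K_Q\simeq(K_W+\Delta)|_Q$. This contradicts Lemma \ref{lem:strata}(iii) and proves the claim.

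By Lemma \ref{lem:curve} the curve $C$ is the moving curve, so $g(C)=2$ and $\Alb(F_1)=J(C)$. The argument applies to every basic divisor and every choice of $C$. Hence $E$ is the only basic divisor and $C=E\cap F_1$. The Albanese map $\sigma$ contracts the other components of $C^+\cap F_1$, in particular the unique canonical divisor $R|_{F_1}$.

If $\sigma$ is surjective, its ramification divisor is thus contracted. The finite part of its Stein factorisation is then \'etale, hence an isomorphism by the universal property. This is the abelian case (a). Otherwise $\sigma$ is a fibration $F_1\to C$ with section $C$. Its general fibre $G$ meets no other component of $C^+$, so $K_{F_1}\cdot G=0$. Letting $F_1$ vary, we obtain the elliptic case.

\emph{Step 4. Assume that $F_1$ contains two moving elliptic curves $\Gamma_1,\Gamma_2$.}
Then $A:=\Alb(F_1)=\Gamma_1\times\Gamma_2$ and $\chi(\sO_{F_1})=0$, so $\kappa(F_1)\leq1$. Suppose that $\kappa(F_1)=1$. The elliptic fibration of the minimal model has only smooth fibres and multiples $m_iG_i$ of smooth curves. Its base, of genus $g$, satisfies $2g-2+\sum(1-1/m_i)>0$. By the Hurwitz formula no elliptic curve dominates the base. Hence $\Gamma_1$ and $\Gamma_2$ are numerically proportional on the minimal model, which is absurd since their images in $A$ are not.

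So $\kappa(F_1)=0$ and $\sigma\colon F_1\to A$ is birational. Its exceptional locus is the support of $R|_{F_1}$. By Theorem \ref{thm:split}(i), the components of $C^+\cap F_1$ lying on basic divisors are therefore exactly $\Gamma_1$ and $\Gamma_2$. If they lie on the same divisor, we are in the abelian case (b). Otherwise we may assume $E\cap F_1=\Gamma_1$, and the general translates $G$ of $\Gamma_2$ give the elliptic case. Indeed, with origin $\Gamma_1\cap\Gamma_2\in A$, the involution is $(x_1,x_2)\mapsto(x_1,-x_2)$, which preserves both curves.
\end{proof}

\section{Examples}\label{sec:examples}

In this section $B$ is a smooth del Pezzo surface of degree one, polarised by $-K_B$, and $o$ is the base point of $|-K_B|$. A curve of degree one on $B$ is integral, and is a $(-1)$-curve or a member of $|-K_B|$. The members of $|-2K_B|\simeq\PP^3$ through $o$ form the plane $\Pi$ of sums $C_1+C_2$ with $C_i\in|-K_B|$. The only other non-integral members are finitely many sums $\ell+\ell'$ of two $(-1)$-curves. Let $\sC\subset B\times\PP^3$ be the universal curve. It is a $\PP^2$-bundle over $B$.

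Let $\sM$ be the projective moduli space of semistable one-dimensional sheaves on $B$ with $c_1=-2K_B$ and $\chi=0$ \cite{Sim94}, \cite[Ch.4]{HL10}. The Fitting support defines a morphism $p\colon\sM\to\PP^3$, whose fibre over a smooth curve $C$ is $\Pic^1(C)$. Set $H:=p^*\sO(1)$.

The inverse of the determinant of cohomology descends to a line bundle $\theta$ on $\sM$ \cite[Thm.8.1.5]{HL10}. Its canonical section vanishes exactly at the sheaves with $h^0\neq0$; let $\Theta$ be its zero scheme. The bundle $\theta$ is $p$-ample. Indeed, for $n\gg m\gg0$ the polarisation in Simpson's construction is proportional to the determinant bundle of the class $m[\sO_B(n)]-n[\sO_B(m)]$. This class is $-(n-m)[\sO_B]$ plus a multiple of the class of a point, and a point gives the bundle $H$. For families of stable curves such theta divisors were studied by Alexeev \cite{Ale04}.

\begin{lemma}\label{lem:moduli}
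The space $\sM$ is a normal Cohen--Macaulay fivefold, smooth outside a finite set disjoint from $\Theta$. We have $\Theta\simeq\sC$ over $\PP^3$, and $K_\sM\simeq-2H$.
\end{lemma}

\begin{proof}
\emph{Step 1. Local structure.}
By Serre duality $\Ext^2(\sG,\sG')=0$ for semistable sheaves with $\chi=0$. By Luna's slice theorem, $\sM$ is therefore \'etale locally $\Ext^1(\sG,\sG)/\!/\operatorname{Aut}\sG$ at a polystable sheaf $\sG$. So it is normal and Cohen--Macaulay, and smooth of dimension five at stable points. Let $\sG=\sG_1\oplus\sG_2$ with supports in $|-K_B|$. If $\sG_1\not\simeq\sG_2$, Riemann--Roch gives the local model
\begin{equation}\label{eq:local}
\Ext^1(\sG_1,\sG_1)\times\Ext^1(\sG_2,\sG_2)\times(\C^2/\!/\C^*)\simeq\C^2\times\C^2\times\C.
\end{equation}
If $\sG_1\simeq\sG_2$, we get pairs of $2\times2$ matrices modulo conjugation, which is again $\C^5$. The remaining points are the sheaves $\sO_\ell(-1)\oplus\sO_{\ell'}(-1)$, with local model $\C^6/\!/\C^*$. They have no sections.

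\emph{Step 2. The theta divisor.}
For $C\in|-2K_B|$ we have $\omega_C\simeq\sO_C(-K_B)$. A subsheaf of $\omega_C$ supported on a curve $C'$ of degree one lies in $\omega_{C'}$. So it has $\chi\leq0$, and $\chi<0$ if $C'$ is a $(-1)$-curve. Therefore
$$u\colon\sC\to\sM,\qquad (x,C)\mapsto\sI_{x/C}(-K_B)$$
is a well-defined morphism, and $u(x,C)$ is stable for $C\notin\Pi$. If $C=C_1+C_2\in\Pi$ and $x\in C_2$, the associated polystable sheaf is
\begin{equation}\label{eq:poly}
\sO_{C_1}\oplus\sI_{x/C_2}(-K_B).
\end{equation}
Recall that each torsion-free sheaf of rank one with $\chi=0$ on $C_2$ is $\sI_{x/C_2}(-K_B)$ for a unique $x$. The trivial sheaf corresponds to $x=o$.

By duality, a sheaf $\sG$ with support $C$ lies in $\Theta$ if and only if there is a non-zero map $\sG\to\omega_C$. If $\sG$ is stable, such a map is injective by the above, with cokernel of length one. If $\sG\in\Theta$ is strictly polystable, it has the form \eqref{eq:poly}. So $\Theta=u(\sC)$ as sets. This irreducible divisor is reduced, since it is so on the Jacobian of a smooth curve.

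The map $u$ is injective. Over $\Pi$ this follows from \eqref{eq:poly}. For $C\notin\Pi$ the pencil $|\omega_C|$ is free, so $\dim\Hom(u(x,C),\omega_C)=h^0(u(x,C))=1$, and we recover $x$ from the cokernel.

Outside a subset of codimension two in $\sC$, the point $x$ is smooth on $C$, and $C$ is integral or a sum of two distinct smooth elliptic curves. There $u$ is an immersion. It suffices to check this along $C$, where it holds because the Abel map of $C$, respectively of $C_2$, is an immersion at $x$; in the second case we use \eqref{eq:local} and \eqref{eq:poly}. Thus the hypersurface $\Theta$ is regular in codimension one, hence normal, and $u\colon\sC\to\Theta$ is an isomorphism.

\emph{Step 3. The canonical class.}
The $p$-ample divisor $\Theta$ is irreducible and meets each fibre in a curve. Hence $\sM$ is irreducible and all fibres have pure dimension two. Let $\Xi\subset\PP^3$ be a prime divisor. Every component of $p^*\Xi$ meets $\Theta$, and $p^*\Xi|_\Theta$ is the universal curve over $\Xi$. The latter is integral; for $\Xi=\Pi$ this holds because the two components are exchanged by monodromy. So $p^*\Xi$ is prime. As $K_\sM$ is trivial on the generic fibre, we obtain $K_\sM\simeq cH$ with $c\in\Z$.

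Let $l\subset\sC$ be a line in the fibre over $x\in B$. The corresponding family of sheaves on $B\times l$ is the cokernel of the injection
$$\sO_B(K_B)\boxtimes\sO_l(-1)\to\sI_x(-K_B)\boxtimes\sO_l.$$
Since $\chi(B,K_B)=1$, its determinant of cohomology is $\sO_l(1)$, so $\Theta\cdot l=-1$. We have $K_\sC\simeq-K_B-3H$, so adjunction gives $c-1=-3$.
\end{proof}

\begin{proposition}\label{prop:example}
Let $\Lambda\subset|-2K_B|$ be a basepoint-free net. Set $\sM_\Lambda:=p^{-1}(\Lambda)$ and $E:=\Theta\cap\sM_\Lambda$.
\begin{enumerate}[(i)]
\item $\sM_\Lambda$ is a normal fourfold, smooth along $E$, with $-K_{\sM_\Lambda}\simeq H$. It is smooth for general $\Lambda$.
\item If $\Lambda$ is admissible, $\sM_\Lambda$ is the blow-up of a smooth Fano fourfold $X(B,\Lambda)$ along a copy of $B$, with exceptional divisor $E$. This fourfold has $h^0(-K)=K^4=3$, and its anticanonical base scheme is $B$.
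\item The fourfolds $X(B,\Lambda)$ form one irreducible family.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The Cartier divisor $E$ is the universal curve over $\Lambda$, a $\PP^1$-bundle over $B$. So the Cohen--Macaulay scheme $\sM_\Lambda$ is smooth along $E$. Since $E$ is $p$-ample, the singular locus is finite over $\Lambda$. Hence $\sM_\Lambda$ is normal, and it is irreducible because each component meets $E$. The rest follows from adjunction and Bertini's theorem.

(ii) By adjunction $(H+E)|_E\simeq K_E+2H$ is the pull-back of $-K_B$. As $E$ is $p$-ample, $H+E$ is positive on every curve not contained in $E$. So it is nef, and it vanishes exactly on the fibres of $E\to B$. Moreover
$$(H+E)^4=H^2\cdot(H+E)^2+H\cdot E\cdot(H+E)^2=2+K_B^2=3.$$
By the basepoint-free theorem $H+E$ defines an elementary Mori contraction $\mu$, whose non-trivial fibres are those of $E\to B$. By \cite[Thm.2.3]{And85} it is the blow-up of a smooth fourfold $X(B,\Lambda)$ along $B$. Since $\mu^*(-K)\simeq H+E$, this fourfold is Fano.

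A principal polarisation has only one section, so all sections of $H+E$ vanish on $E$. Thus $|H+E|=|H|+E$ with $|H|$ a free net. In particular the three sections generate $\sN^*_B\otimes\sO(-K)$, and the base scheme is $B$.

(iii) The pairs $(B,\Lambda)$ are parametrised by a smooth irreducible variety. The relative moduli space \cite[Thm.4.3.7]{HL10} yields a projective family with fibres $\sM_\Lambda$. Its total space is a Cartier divisor in a reductive quotient of a smooth scheme, so it is Cohen--Macaulay, and the family is flat. Hence the admissible pairs form a dense open set, over which the divisors $E$ can be blown down simultaneously.
\end{proof}

\section{The classification}\label{sec:classification}

We return to Setup \ref{setup}. Let $E$ be the basic divisor given by Theorem \ref{thm:structure}, and set $B:=\rho(E)$ and $L_B:=L|_B$.

\subsection{The elliptic case}

\begin{lemma}\label{lem:dP}
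In the elliptic case $B$ is smooth, and there is a flat morphism $\pi\colon X\to B$ with integral fibres that is the identity on $B$. A general fibre is a del Pezzo surface of degree one and meets $B$ in its anticanonical base point.
\end{lemma}

\begin{proof}
\emph{Step 1. The fixed locus of the involution.}
By Lemma \ref{lem:involution} the fibrewise involution $\iota$ is an automorphism of $X$. It is the identity on $E$. So it fixes $B$ pointwise and acts on the normal space at a general point by a scalar, necessarily $-1$. Hence $B$ is a connected component of the smooth fixed locus. The non-trivial two-torsion points of the curves $G$ sweep out a divisor $D\subset X$ that is also fixed pointwise. Therefore $D\cap B=\emptyset$.

Set $D_0:=3L-D$. The restriction $D_0|_B\simeq3L_B$ is ample. The restriction $\rho^*D_0|_G$ is trivial, since $\rho^*L|_G\simeq E|_G$ is the origin.

\emph{Step 2. The divisor $D_0$ is nef.}
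Let $T'$ be a resolution of the closure of the family of curves $\rho(G)$ in the Hilbert scheme. Let $q\colon U\to T'$ be the normalised universal family and $e\colon U\to X$ the evaluation map. All the curves have $L$-degree one, so they are irreducible and generically reduced. Thus every prime divisor on $U$ that does not dominate $T'$ is a pull-back. By Step 1 we get $e^*D_0\simeq q^*D_{T'}$ for a divisor $D_{T'}$ on $T'$. The closed set $e^{-1}(B)$ maps onto $T'$, and $e^*D_0$ is nef on it. So $D_{T'}$ is nef, and hence so is $D_0$.

\emph{Step 3. The fibration.}
As $X$ is Fano, $D_0$ defines a contraction $\pi\colon X\to V$. It is finite on $B$ and contracts all the curves parametrised by $T'$. These curves cover $X$ and meet $B$, so every irreducible component of a $\pi$-fibre meets $B$. Thus $V=\pi(B)$ is a surface. No fibre contains a divisor, since this divisor would meet $B$ in a curve.

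A general fibre $X_v$ is a del Pezzo surface containing infinitely many of the elliptic curves $\rho(G)$. They satisfy $\rho(G)^2=-K_{X_v}\cdot\rho(G)=1$. By the Hodge index theorem $X_v$ has degree one and $\rho(G)\in|-K_{X_v}|$. These curves meet the finite set $B\cap X_v$, so this set contains the base point of $|-K_{X_v}|$. The base points form a rational section of $\pi$, whose closure must be $B$. Hence the finite morphism $B\to V$ is birational, so it is an isomorphism.

Now $\pi$ is equidimensional with smooth base, hence flat. Its fibres are Cohen--Macaulay of degree $L^2\cdot X_v=1$, hence integral.
\end{proof}

\begin{proposition}\label{prop:elliptic}
In the elliptic case $X$ is as in (i) or (ii) of Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}
\emph{Step 1. The Weierstra\ss\ model.}
This step follows the end of the proof of \cite[Thm.1.5]{HS25}. By relative Kodaira vanishing, $\pi_*L$ is a rank two vector bundle that commutes with base change. On any fibre $X_b$, the members of the pencil $|L|_{X_b}|$ have degree one. So they are integral curves of arithmetic genus one, and two of them meet in a reduced point. Hence the base scheme of $\pi^*\pi_*L\to L$ is a section of $\pi$, which equals $B$ by Lemma \ref{lem:dP}.

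Set $\sF:=\sN^*_{B/X}$, so that $\pi_*L\simeq\sF\otimes L_B$. We obtain a flat morphism
$$\phi\colon X':=\Bl_BX\to T:=\PP(\sF)$$
with integral genus one fibres. The exceptional divisor, again denoted by $E$, is a section, and $\zeta:=-E|_E$ is the tautological class of $T$. By \cite[Thm.2.1]{Nak88} the open set $X'\setminus E$ is a hypersurface
$$y^2=x^3+g_2x+g_3,\qquad g_2\in H^0(T,4\zeta),\quad g_3\in H^0(T,6\zeta)$$
in the total space of $\sO_T(2\zeta)\oplus\sO_T(3\zeta)$. The class $\eta:=E+\phi^*\zeta$ is trivial on $E$, so it descends to $X$. The coordinates $x,y$ extend to sections of $2\eta$ and $3\eta$ without zeros on $E$, and $g_2$ defines a section of $4\eta$.

\emph{Step 2. The bundle $\sF$ is nef.}
Suppose that $\eta$ is negative on an extremal ray of $X$. The locus of the ray then lies in $\{x=y=g_2=0\}$. At the points of this set, smoothness of $X'$ forces $dg_3\neq0$. So the scheme $\{x=y=0\}$ is a smooth surface there, and the contraction is small. By \cite[Thm.1.1]{Kaw89} its exceptional locus contains a plane $Q$ with normal bundle $\sO(-1)^{\oplus2}$. Yet $Q$ is a connected component of $\{x=y=0\}$, so its normal bundle is $\sO_Q(2\eta)\oplus\sO_Q(3\eta)$, a contradiction.

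Thus $\eta$ is nef. The divisor $\{y=0\}$ is disjoint from $E$ and maps onto $T$, so $\zeta$ is nef.

\emph{Step 3. Conclusion.}
By adjunction $-K_B\simeq L_B+\det\sF$. Hence $B$ is a del Pezzo surface, and $\det\sF$ is trivial on every $(-1)$-curve.

\emph{1st case. Assume that $\det\sF\equiv0$.} Then $\sF$ is numerically flat, hence trivial by \cite[Thm.1.18]{DPS94}, because $B$ is simply connected and $q(B)=0$. So $T=B\times\PP^1$, and $g_2,g_3$ come from $\PP^1$. Therefore $X\simeq B\times S_1$ with $S_1$ a del Pezzo surface of degree one. If $K_B^2=1$ we obtain (ii). Otherwise $|-K_B|$ is free and we obtain (i).

\emph{2nd case. Assume that $\det\sF\not\equiv0$.} Then the $(-1)$-curves do not generate the Mori cone, so $B$ is $\PP^2$, $\PP^1\times\PP^1$ or $\mathbb F_1$. In particular $L_B$ is very ample. Since $\zeta-K_T\simeq3\zeta+L_B$ is ample, we have $H^1(B,\sF)=H^1(T,\zeta)=0$. Since $\sF$ is nef, we also have
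$$H^2(B,\sF\otimes L_B^{-1})^*=\Hom(\sF,\det\sF^*)=0.$$
Thus $\pi_*L\simeq\sF\otimes L_B$ is $0$-regular with respect to $L_B$, hence globally generated. So the base scheme of $|L|$ is $B$. The divisor $\zeta+L_B$ is ample and free on the threefold $T$, so $h\geq4$. We obtain (i).
\end{proof}

\subsection{The abelian case}

Let $\Phi$ be the closure, in the Grassmannian, of the family of lines $\psi(l_b)\subset\Sigma$. Let $g\colon B\dashrightarrow\Phi$ be the natural map.

\begin{lemma}\label{lem:plane}
In the abelian case $\Sigma=\PP^2$, the variety $\Phi$ is the dual plane, and (a) holds. Moreover $W$ is birational over $\Sigma$ to the relative $\Pic^1$ of $E\to\Sigma$, in such a way that $E$ becomes the theta divisor.
\end{lemma}

\begin{proof}
Given a family of curves $\mathcal X\dashrightarrow U$, let $J(\mathcal X/U)$ parametrise the line bundles that have degree one on each component of a normalised general fibre. It is defined up to birational equivalence. In case (a) the embedding of $C=E\cap F_1$ in $A$ extends uniquely to an isomorphism $\Pic^1(C)\simeq A$. In case (b) there is a canonical isomorphism $\Gamma_1\times\Gamma_2\simeq A$, given by $(x_1,x_2)\mapsto x_1+x_2-x_0$ where $x_0=\sigma(\Gamma_1)\cap\sigma(\Gamma_2)$. So $W$ is birational to $J(E/\Sigma)$ in both cases.

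Let $I\subset\Phi\times\Sigma$ be the incidence variety. Then $E$ is birational to $B\times_\Phi I$ over $\Sigma$. If $\dim\Phi=2$, then $\Sigma$ is a plane. A general fibre of $E\to\Sigma$ is the preimage under $g$ of a general line, so it is irreducible and we are done.

Assume that $\dim\Phi=1$, and let $m$ be the degree of $I\to\Sigma$. A general fibre of $E\to\Sigma$ consists of $m$ fibres of $g$, so $m\leq2$.

\emph{1st case. Assume that $m=1$.} We obtain a map $\Sigma\dashrightarrow\Phi$, and $W$ is birational to $J(B/\Phi)\times_\Phi\Sigma$. A general hyperplane section of $\Sigma$ maps birationally onto $\Phi$. So a general $N_s$ is birational to $J(B/\Phi)$, and is dominated by $W$. This is impossible, since $W$ is rationally connected and $K_{N_s}\simeq R|_{N_s}$ is effective.

\emph{2nd case. Assume that $m=2$.} Then the lines meet each other in varying points. So $\Sigma$ is a plane, $\Phi$ is a conic, and $\Sigma=\operatorname{Sym}^2\Phi$. We are in case (b), the map $g$ is an elliptic fibration, and $W$ is birational to $\operatorname{Sym}^2B$ over $\Sigma$. Let $\bar B\to\Phi$ be the relatively minimal model of $g$, and set $M:=\operatorname{Sym}^2\bar B$.

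The point $x_0$ defines a map $\Phi\times\Phi\dashrightarrow\bar B$ lying over the first projection. It is constant in the second variable, because $\Phi$ is rational and the fibres are elliptic. Hence its image is a section $\Phi_0\subset\bar B$, and $E$ appears on $M$ as the divisor $\Phi_0+\bar B$.

We have $p_g(\bar B)=0$ by Proposition \ref{prop:MV}, and $q(\bar B)=q(W)=0$. So $-K_{\bar B}$ is the class of a fibre. The quotient map $\bar B\times\bar B\to M$ is \'etale in codimension one, and the exterior square of a two-form is invariant under the exchange of factors. Therefore $-K_M$ is the pull-back of $\sO_\Sigma(1)$. By Lemma \ref{lem:compare} the variety $M$ is smooth outside $\Phi_0+\bar B$. But $M$ is singular along the whole diagonal, a contradiction.
\end{proof}

From now on $h=3$, the surface $F$ is a general fibre of $\psi$, and $C:=E\cap F$ is a smooth genus two curve. We identify $C$ with its image in $A$.

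\begin{lemma}\label{lem:basescheme}
In the abelian case the base scheme is $B$, and $B$ is a smooth del Pezzo surface of degree one. The curves $\rho(C)$ are the general members of a basepoint-free net $\Lambda\subset|-2K_B|$.
\end{lemma}

\begin{proof}
\emph{Step 1. The surface $B$ is normal and $\bar F:=\rho(F)$ is isomorphic to $A$.}
Any connected component of $\Delta\cap F$ other than $C$ is contracted by $\sigma$. So it would be a tree of rational curves, which Lemma \ref{lem:curve}(i) excludes. Hence $\Delta=E$ by Lemma \ref{lem:strata}(i). Thus $B$ is a minimal lc centre of the pair $(X,2Y)$, with $Y$ as in the proof of Lemma \ref{lem:lc}. By \cite{Kaw98} it is normal with rational singularities.

By \eqref{eq:P} we have $K_F+C-P|_F\simeq\rho^*K_S$, and the push-forward of $C-P|_F$ to the normalisation of $\bar F$ is the conductor of $S$. The conductor is effective, so $P|_F$ is $\rho$-exceptional. Therefore the normalisation of $\bar F$ is $\operatorname{Proj}\bigoplus_mH^0(F,m(K_F+C))$. Since $C\subset A$ is smooth, $K_F+C-\sigma^*C$ is linearly equivalent to an effective $\sigma$-exceptional divisor. So the normalisation is $A$, and $L$ pulls back to $\sO_A(C)$.

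Complete $s_1,s_2$ to a basis of $H^0(X,L)$ by $s_3$. The divisor of $s_3$ on $F$ is $\sum r_jE_j|_F$, so its divisor on $A$ is $C$. Thus $\bar F\cap Z=\rho(C)$, and $\bar F\setminus X^0$ is finite. By \eqref{eq:immersion} the surface $\bar F$ is regular in codimension one. It is linked to the Cohen--Macaulay surface $B$ by the complete intersection $S=B\cup\bar F$, so it is Cohen--Macaulay \cite[Prop.1.3]{PS74}. Hence $\bar F$ is normal, and $\bar F\simeq A$.

\emph{Step 2. We have $\fb=\sI_B$, and $B$ is a local complete intersection.}
Off $\bar F$ we have $\sI_B=(s_1,s_2)=\fb$, and $s_3$ does not vanish on $\bar F\setminus C$. Near a point $x\in C$ write $\sI_{\bar F}=(u,v)$ and $(s_1,s_2)=(u,v)\cdot\mathsf M$ with a $2\times2$ matrix $\mathsf M$. Set $d:=\det\mathsf M$. By linkage
$$\sI_B=(s_1,s_2):(u,v)=(s_1,s_2,d).$$
So $s_3\equiv\alpha d$ modulo $(s_1,s_2)$ for some function $\alpha$. Now $d(x)=0$, and $s_3|_{\bar F}$ is an equation of the smooth curve $C$. Hence $\alpha$ is a unit and $d$ vanishes to order one. The first fact gives $\fb=\sI_B$. By the second, some entry of $\mathsf M$ is a unit. After changing generators we get $(s_1,s_2)=(u,dv)$ and $\sI_B=(u,d)$.

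In particular $B$ is Gorenstein with rational singularities, so it has Du Val singularities.

\emph{Step 3. The surface $B$ is del Pezzo of degree one.}
The rank two bundle $\sN^*_{B/X}\otimes L$ is generated by $s_1,s_2,s_3$, and its determinant is $L_B-K_B$. The sections $s_i\wedge s_j$ therefore span a basepoint-free net $\Lambda\subset|L_B-K_B|$, which defines the dominant map $g$. By Step 2 the divisor of $s_1\wedge s_2$ is $C$. Computing on $A$, we find $L_B\cdot C=2$. On $B$ we have $C^2=\deg g\geq2$, since $C$ is not rational. The Hodge index theorem gives $L_B^2\leq2$.

We have $Z=B$ and $C^+=\sigma^{-1}(C)$, so $b_1(C^+)=b_1(F)$. Proposition \ref{prop:MV} gives $q(B)=p_g(B)=0$. If $L_B^2=2$, then $C\equiv L_B$ and $K_B\equiv0$. Vanishing and Riemann--Roch then give $h^0(B,C)=2$, whereas $C$ moves in a net. So $L_B^2=1$ and $L_B\cdot(K_B+L_B)=0$. Since $h^0(B,K_B+L_B)=1$ by Riemann--Roch, we get $L_B\simeq-K_B$. Hence $K_B^2=1$ and $\Lambda\subset|-2K_B|$.

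\emph{Step 4. The surface $B$ is smooth.}
The hyperelliptic involution of $C$ extends to $A=\Pic^1(C)$, where it acts by $-1$ on one-forms. By Lemma \ref{lem:involution} we obtain an involution $\iota$ of $X$ acting trivially on $H^0(X,-K_X)$. The system $|-2K_B|$ presents $B$ as a double cover of a quadric cone, and $\iota|_B$ is the covering involution, since both agree on the curves $C$.

Suppose that $b\in B$ is singular. Then $b$ lies on the ramification curve, over a smooth point of the cone. So there are local coordinates $x,y,w,u$ on $X$ at $b$ such that
$$\sI_B=(u,\ w^2-f(x,y)),\qquad \iota(x,y,w,u)=(x,y,-w,\epsilon u),$$
with $f\in(x,y)^2$ and $\epsilon=\pm1$. The involution acts on the fibre of $-K_X$ at $b$ by $-\epsilon$. Hence it acts on the fibre of $\sI_B/\sI_B^2\otimes\sO_X(-K_X)$ with eigenvalues $-1$ and $-\epsilon$. But this fibre is spanned by the invariant sections $s_i$, a contradiction.
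\end{proof}

\begin{proposition}\label{prop:abelian}
In the abelian case $X$ is as in (iii) of Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:basescheme} we have $W=\Bl_BX$ and $\Sigma=\Lambda$, and $E\to\Lambda$ is the universal curve. By Lemma \ref{lem:plane} the fourfolds $W$ and $\sM_\Lambda$ are birational over $\Lambda$, and $E$ corresponds to the theta divisor. By Proposition \ref{prop:example}(i) we can apply Lemma \ref{lem:compare}, so $\sM_\Lambda\setminus E\to X$ is an open immersion. As $\sM_\Lambda$ is also smooth along $E$, the net $\Lambda$ is admissible.

Now apply Lemma \ref{lem:compare} to the Fano fourfold $X(B,\Lambda)$ and $M=\Bl_BX$. It shows that the inverse map is an open immersion on $X\setminus B$. So the Fano manifolds $X$ and $X(B,\Lambda)$ are isomorphic in codimension one, hence isomorphic.
\end{proof}

\section{Proof of the main theorem}

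\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:structure} and Propositions \ref{prop:elliptic} and \ref{prop:abelian}, one of (i)--(iii) holds. The cases exclude each other, since the base locus is reducible only in (ii) and $h^0(X,-K_X)=3$ only in (iii). The converse is Proposition \ref{prop:example}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
Case (i) gives $22$ deformation types by Theorem \ref{thm:HS}, all with $h^0(X,-K_X)\geq6$ \cite[Table 1]{HS25}. Case (ii) gives one type, with $h^0=4$. By Proposition \ref{prop:example}(iii), case (iii) gives one type, with $h^0=3$. For $X=S_1\times S_1'$ the base ideal is the product of the ideals of two transversal surfaces, so the base scheme is their reduced union.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:singular}]
In cases (i) and (iii) the base locus is a smooth irreducible surface, so \cite[Thm.1.3]{HS23} applies. In case (ii) a general anticanonical divisor contains two surfaces meeting in a single point, so they are not $\Q$-Cartier.
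\end{proof}

\section{Numerical invariants and final table}

Table \ref{table} completes \cite[Table 1]{HS25}. Here $S_1,S_1'$ and $B$ are del Pezzo surfaces of degree one. The number $K_X^2\cdot c_2(X)$ is computed by Riemann--Roch. The Picard number of $X(B,\Lambda)$ is that of Secci's fourfold $Z_8$ \cite{Sec26}, which belongs to this family by Theorem \ref{thm:main}.

\begin{table}[h]
$$\begin{array}{|c|c|c|c|c|c|c|}
\hline
\# & X & \text{base scheme} & \rho_X & K_X^4 & K_X^2\cdot c_2(X) & h^0(-K_X)\\ \hline
23 & S_1\times S_1' & S_1\cup S_1' & 18 & 6 & 24 & 4\\ \hline
24 & X(B,\Lambda) & B & 9 & 3 & 18 & 3\\ \hline
\end{array}$$
\caption{The two families not covered by Theorem \ref{thm:HS}}\label{table}
\end{table}

\end{document}
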